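\documentclass{llncs}
\usepackage{amsmath,amssymb}
\begin{document}

\title{On Job Shop Neighborhoods\\ and the Complexity of Local Search}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We prove that it is PLS-complete to find a job shop schedule whose makespan cannot be reduced by swapping two consecutive operations on a machine. The same holds for the other classical job shop neighborhoods, and already when every machine has at most two operations and every job at most seven. For these neighborhoods we also show, unconditionally, that iterative improvement can take exponentially many steps under every pivoting rule, and that predicting the makespan it reaches is PSPACE-complete. The last two results extend to moves that resequence any fixed number of machines at once.
\end{abstract}

\section{Introduction}

The job shop problem is one of the standard hard problems of operations research. It is NP-hard \cite{GJS}, and large instances are attacked in practice by local search. The basic move goes back to Balas \cite{Ba}: find a critical path of the current schedule, and swap two operations that follow each other on it and share a machine. Van Laarhoven, Aarts and Lenstra \cite{LAL} built simulated annealing on this move, and Nowicki and Smutnicki \cite{NS} based their influential tabu search on a pruned version of it. Other methods move an operation over a longer distance \cite{DT,BV}, or resequence whole machines \cite{ABZ,AC}; see \cite{VAL} for a survey. These methods differ in how they get out of a local optimum, but all of them rely on getting into one.

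Johnson, Papadimitriou and Yannakakis \cite{JPY} introduced the class PLS in order to ask how hard that task is for popular heuristics. Answers are now known for graph partitioning, maximum cut, satisfiability, the traveling salesman problem and many others \cite{JPY,Kr,PSY,SY}. As far as we know, the following two questions have remained open for every one of the classical job shop neighborhoods.

\begin{question}\label{q:find}
Can a locally optimal job shop schedule be found in polynomial time, by any method?
\end{question}

\begin{question}\label{q:steps}
Is there a rule for choosing improving moves that reaches a local optimum from every schedule in polynomially many steps?
\end{question}

The closest results concern parallel machines, where jobs are assigned rather than sequenced. There a schedule that is optimal under moves of a single job can be found in polynomial time \cite{BHW}. Dumrauf, Monien and Tiemann \cite{DMT} proved PLS-completeness when a large constant number of jobs may move together. Rohwedder, Safari and Vredeveld \cite{RSV} gave an exponential lower bound for moves that involve three jobs.

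{\em We answer Question~\ref{q:find} in the negative, unless all of PLS can be solved in polynomial time, and Question~\ref{q:steps} in the negative without any assumption.} Theorem~\ref{thm:pls} shows PLS-hardness for every neighborhood that contains the improving swaps. Theorem~\ref{thm:long} gives instances with $m$ operations, and starting schedules, from which every sequence of improving single-machine moves needs $2^{\Omega(m)}$ steps to reach a local optimum. It also shows that the final makespan is PSPACE-hard to predict, and it extends to moves on $k$ machines, with the bound $2^{\Omega(\sqrt m)}$.

The difficulty lies in the objective. Most PLS-completeness proofs use a sum of local terms, so that repairing any one gadget is an improvement. The makespan is a maximum, and a move is improving only if it shortens every critical path. Worse, the order of two operations is visible only through a single arc, and a path that has used this arc does not remember how it got there. Gadgets that read the same bit therefore get spliced into unintended paths. We first isolate this situation as a longest path problem (Section~\ref{sec:shop}). We then design a network in which every path passes through at most one constraint (Section~\ref{sec:pls}).

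Three of our ingredients are borrowed. Gates are repaired in order of priority, as in \cite{JPY}; see \cite{ST} for a recent use of lexicographic costs. Two copies of a circuit take turns, as in \cite{Kr,SY}. Finally, a space-bounded computation is made monotone by attaching a counter to it, as is done for local search in \cite{PSY} and for simplex pivoting rules in \cite{APR}.

\section{Definitions}

A {\em job shop instance} consists of jobs and machines. A job is a sequence of {\em operations}. Each operation has a prescribed machine and a positive integer processing time, written in binary. Choose a linear order of the operations on each machine. Draw an arc from every operation to the next one of its job, and to every later one on its machine. If this digraph is acyclic, the choice is a {\em schedule}. The {\em length} of a path is the total processing time of its operations. A longest path is {\em critical}, and its length is the {\em makespan}.

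A {\em neighborhood} assigns to each schedule a set of schedules, its neighbors. A move to a neighbor is {\em improving} if it strictly decreases the makespan, and a schedule with no improving move is a {\em local optimum}. A {\em descent} is a sequence of improving moves. It is {\em complete} if it ends in a local optimum. A {\em swap} exchanges two consecutive operations on one machine.

Our lower bounds use very restricted instances.

\begin{definition}
An instance is {\em thin} if every machine has at most two operations, every job has at most seven, the first and last operations of every job have machines to themselves, and the machines can be numbered so that every job visits them in strictly increasing order.

A neighborhood {\em covers swaps} if, on thin instances, it contains every improving swap. It has {\em width} $k$ if neighbors differ on at most $k$ machines.
\end{definition}

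In a thin instance every choice of machine orders is a schedule. A swap reverses one arc and keeps all others, so an improving swap reverses an arc that lies on every critical path. A {\em block} of a critical path is a maximal run of operations on one machine. In a thin instance, the reversed arc forms a whole block, and this block is neither the first nor the last. Consequently all of the following neighborhoods cover swaps.

\begin{enumerate}
\item {\bf Critical swaps} \cite{Ba,LAL}. Swap two consecutive operations of a block. This is often called N1.
\item {\bf Border swaps} \cite{NS}. On one critical path, swap the first two or the last two operations of a block, except at the two ends of the path. This is often called N5.
\item {\bf Block insertions} \cite{DT,BV}. Move an operation to the front or the rear of its block.
\item {\bf Resequencing one machine.} Keep all other orders and reorder one machine. This is the step behind the shifting bottleneck procedure \cite{ABZ}.
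\item {\bf Resequencing $k$ machines} at once, in the spirit of \cite{AC}.
\end{enumerate}
The first four have width one, and the last has width $k$.

The class PLS \cite{JPY} consists of the local search problems for which one can, in polynomial time, produce a first solution, evaluate a solution, and find a better neighbor whenever there is one. A PLS-reduction maps instances forward and local optima back, both in polynomial time. We start from the generic problem of this class.

\begin{definition}
A {\em descent circuit} is a circuit of two-input NAND gates that maps $z\in\{0,1\}^n$ to a successor $N(z)\in\{0,1\}^n$ and a $q$-bit cost $c(z)\ge 0$, such that for every $z$ either $N(z)=z$ or $c(N(z))<c(z)$.
\end{definition}

Every problem in PLS reduces to finding a fixed point of $N$ for a descent circuit. Indeed, let $N$ perform one improvement step, and let $c$ be the cost, normalized for minimization. Strings that are not solutions get a cost above all others and are sent to the first solution.

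Our last definition is the intermediate problem.

\begin{definition}
A {\em switching network} over a set of Boolean variables is a digraph with integer arc weights and no isolated vertices. It has one vertex for each literal, and further {\em ordinary} vertices, among them a source $t_0$ and a sink $t_1$. It must be acyclic, and remain so when the two literals of each variable are identified.

Under an assignment $x$, a path is {\em true} if all its literals are true. We require that a true path from $t_0$ to $t_1$ always exists, and write $f(x)$ for the largest weight of such a path. The assignment is {\em flip-optimal} if no change of a single variable decreases $f$.
\end{definition}

\section{Job Shops as Switching Networks}\label{sec:shop}

We begin by showing that thin job shops can imitate any switching network.

\begin{proposition}\label{prop:embed}
Given a switching network with $E$ arcs, one can construct in polynomial time a thin instance with $O(E)$ operations, an integer $K$, and a schedule $S(x)$ for each assignment $x$, with the following properties. Call the schedules $S(x)$ {\em proper}.
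\begin{itemize}
\item[(a)] Each variable has its own machine, whose order in $S(x)$ encodes its value. All other machines are ordered in the same way in all proper schedules. The makespan of $S(x)$ is $K+f(x)$.
\item[(b)] A schedule that is not proper has an improving swap, and its makespan exceeds that of every proper schedule.
\end{itemize}
\end{proposition}

The proof uses a normal form. Take a set of jobs and a list of {\em switches}, numbered $1,\ldots,G$. A switch joins two different jobs and has an integer {\em gain} for each of its two directions. Suppose that a direction has been chosen for every switch. A {\em route} is a sequence of switches with increasing numbers, possibly empty, in which each switch starts at the job where the previous one ends. Its gain is the sum of the gains of its switches.

\begin{lemma}\label{lem:switch}
Suppose that the two gains of every switch add up to at least $2$, and that every job meets at most three switches. Then one can construct a thin instance with $O(G)$ operations, and an integer $T$, such that schedules correspond to choices of directions, swaps correspond to reversals of one switch, and the makespan is $T$ plus the largest gain of a route.
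\end{lemma}

\begin{proof}
Discard jobs that meet no switch. We give each operation $o$ a nominal interval $[a(o),b(o)]$, and let its processing time be $b(o)-a(o)$. Let $W$ be $4$ plus twice the largest absolute value of a gain, and let $T=(G+1)W$.

Let switch $i$ join $J$ and $J'$, with gain $g$ from $J$ to $J'$ and gain $g'$ in the other direction. It becomes a machine with two operations, $o$ in $J$ and $o'$ in $J'$, whose intervals are
\[
[\,iW+1-g',\; iW+g\,] \qquad\mbox{and}\qquad [\,iW,\; iW+1\,].
\]
Both have positive length and lie strictly between $iW-W/2$ and $iW+W/2$. Also $b(o)-a(o')=g$ and $b(o')-a(o)=g'$. Processing $o$ before $o'$ means directing the switch from $J$ to $J'$.

In each job, fill every gap in $[0,T]$ by one more operation, on a machine of its own. Order the operations of the job by their intervals. There are at most four gaps, including one at each end. Every job meets its switches in increasing order, so the instance is thin.

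The length of a path $o_1,\ldots,o_p$ telescopes to
\[
b(o_p)-a(o_1)+\sum_{i<p}\bigl(b(o_i)-a(o_{i+1})\bigr).
\]
A job arc contributes $0$ to the sum, and a machine arc contributes the gain of its switch. A longest path starts with the first operation of a job and ends with the last operation of a job, so $b(o_p)-a(o_1)=T$. The sequences of machine arcs on such paths are exactly the routes. \qed
\end{proof}

\paragraph{Proof of Proposition~\ref{prop:embed}.}
Replace the arcs entering and leaving each vertex by binary trees of new ordinary vertices and arcs of weight zero. We may thus assume that an ordinary vertex meets at most three arcs, and that a literal has at most one entering and one leaving arc. Let $\lambda(e)$ be the weight of arc $e$, and put $\Lambda=\sum_e|\lambda(e)|$ and $P=2\Lambda+1$.

There is a job $J_v$ for every vertex $v$, and there are two kinds of switches.
\begin{itemize}
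\item Each variable has a switch joining the jobs of its two literals, with gain $P$ in both directions. The direction from $J_\ell$ to $J_{\neg\ell}$ means that $\ell$ is true.
\item Each arc $e=(u,v)$ has a switch, called a {\em link}. Its {\em forward} direction ends at $J_v$. It starts at $J_u$ if $u$ is ordinary, and at $J_{\neg u}$ if $u$ is a literal. With brackets denoting indicators, its forward gain is
\[
\lambda(e)+2P\,[u=t_0]+P\,[v=t_1]-P\,[v\mbox{ is a literal}].
\]
\end{itemize}
Let $D$ be the sum of the absolute values of these gains, one per switch. Index the links by $1,2,\ldots$, and give the $i$-th link the backward gain $2^i(D+1)$.

To number the switches, identify opposite literals and go through the vertices in topological order. At each vertex, list the links of the entering arcs, and then the switch of the variable if there is one. Thus an ordinary job meets its entering links before its leaving links. The job $J_\ell$ meets the link entering $\ell$, then the switch of its variable, and then the link leaving $\neg\ell$. Lemma~\ref{lem:switch} applies. Let $S(x)$ be the schedule in which all links point forward and the other switches encode $x$.

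Consider a route in $S(x)$. Its gain is a multiple of $P$ plus a sum of distinct arc weights. A variable switch is either first on the route, or comes directly after a link entering a literal, whose $-P$ cancels its gain. A link leaving $t_0$ can only be first, and a link entering $t_1$ can only be last. So the multiple of $P$ is at most $3P$. It equals $3P$ exactly when the route starts at $t_0$, ends at $t_1$, and follows every link into a literal by the switch of that variable. These routes are the true paths from $t_0$ to $t_1$. Any other route has gain at most $2P+\Lambda<3P-\Lambda$. This proves (a), with $K=T+3P$.

Now let some link point backward, and let $i$ be the largest index of such a link. This link alone is a route of gain $2^i(D+1)$, while routes in proper schedules have gain at most $D$. After we reverse it, every route has gain at most $D+\sum_{1\le h<i}2^h(D+1)<2^i(D+1)$. This proves (b). \qed

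\section{Local Optima Are Intractable}\label{sec:pls}

We can now answer the first question.

\begin{theorem}\label{thm:pls}
For every neighborhood that covers swaps, finding a locally optimal schedule is PLS-hard, even on thin instances. It is PLS-complete if the neighborhood can be searched in polynomial time.
\end{theorem}

Membership is immediate: ordering the jobs in the same way on all machines gives a first schedule, and the makespan is a longest path in an acyclic digraph. For hardness, we turn a descent circuit $(N,c)$ into a switching network whose flip-optimal assignments reveal fixed points of $N$.

The network has two {\em sides}, $0$ and $1$, each with a copy of the circuit. Normally one side is active and holds some $z$, and $f$ is essentially a multiple of $c(z)$. The other side computes on $N(z)$. Its unfinished work is a small surcharge on $f$, which decreases with each flip. When the work is done, the sides exchange roles.

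\subsection*{Variables and rules}

Each side has its own copy of the following variables. We omit the index of the side when it is clear.
\begin{itemize}
\item A {\em selector} $s$. The side is {\em active} if $s$ is true.
\item {\em Register bits} $v_0,\ldots,v_{q-1}$ and {\em buffers} $b_1,\ldots,b_n$.
\item For every input or gate $w$ of the circuit, a {\em wire variable} $w$ and a {\em starred variable} $w^*$, which is meant to be its negation.
\item For every gate $w$, a {\em helper} $y_w$.
\end{itemize}
The input wires are $z_1,\ldots,z_n$, and their values form the {\em content} of the side. The output wires are $N_1,\ldots,N_n$ and $c_0,\ldots,c_{q-1}$, where $c_i$ is the bit of weight $2^i$.

A {\em rule} is a forbidden conjunction of literals. It is {\em violated} if they are all true. An equation between two literals stands for the two rules that forbid them to differ. The rules of a side are the following, in this order.
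\begin{enumerate}
\item For $i=1,\ldots,n$: first the {\em fetch rules} $b_i=N_i'$, where $N'_i$ is the output wire of the {\em other} side, and then the {\em load rules} $z_i^*=\neg b_i$.
\item For $i=1,\ldots,n$: the rules $z_i=\neg z_i^*$.
\item For each gate $w=\mathrm{NAND}(a,a')$, in topological order: the four rules
\[
a'\wedge\neg y_w,\qquad \neg a\wedge w^*,\qquad \neg a'\wedge w^*,\qquad a\wedge y_w\wedge\neg w^*,
\]
and then the rules $w=\neg w^*$.
\item For $i=0,\ldots,q-1$: the rules $v_i=\neg c_i^*$.
\end{enumerate}
The rules in items 2--4 are {\em inner}. They involve only the variables of their own side. They can be satisfied for any content $z$. When they are, the wires hold the computation of the circuit on $z$ and the register holds $c(z)$, because the four rules of a gate force $w^*=a\wedge a'$.

Let $R$ be the number of rules of a side plus two. Give the rules the {\em ranks} $R-1,R-2,\ldots,2$ in the order listed.

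\begin{lemma}\label{lem:repair}
A violated rule can be satisfied by flipping one variable of its side, other than the selector, in such a way that all newly violated rules of that side have lower rank.
\end{lemma}

\begin{proof}
For an equation, flip the variable on its left. This satisfies both of its rules, and the variable occurs in no earlier rule of the side. For $a'\wedge\neg y_w$, make $y_w$ true. For $\neg a\wedge w^*$ or $\neg a'\wedge w^*$, make $w^*$ false. In these cases the literal that becomes true occurs only in later rules.

Finally let $a\wedge y_w\wedge\neg w^*$ be violated. If $a'$ is true, make $w^*$ true; the two earlier rules containing $w^*$ hold since $a$ and $a'$ are true. If $a'$ is false, make $y_w$ false; the only rule containing $\neg y_w$ holds. \qed
\end{proof}

The literals of wire variables, register bits and buffers are called {\em opening}. The literals of starred variables and the literals $\neg y_w$ are called {\em closing}. Every load rule and every inner rule consists of one opening and one closing literal, together with $y_w$ in the case of the three-literal rule. The literal $y_w$ occurs in no other rule. This separation of roles is what prevents rules from being spliced together.

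\subsection*{The network}

Define the constants
\[
B=(2^{q+1}+2)R,\qquad H_0=3B,\qquad H_1=B,\qquad Z_j=(2^{q+1}+j)R .
\]
If the register of side $j$ holds the number $\gamma$, put
\[
V_j=(2\gamma+j)R,\qquad
X_j=\begin{cases}V_j&\mbox{if side $j$ is active,}\\ Z_j&\mbox{otherwise.}\end{cases}
\]
Note that $V_0$ and $V_1$ are always distinct multiples of $R$, and that $X_j+\rho<B$ for every rank $\rho$.

Side $j$ has the ordinary vertices $t_j$, $h_j$ and its own $u_0,\ldots,u_q$. Its arcs are listed below, with weight zero unless shown. For $j=0$ they are directed as written. {\em For $j=1$ every one of them is reversed.}
\begin{enumerate}
\item The register path: $t_j\to s$; the arc $s\to u_0$ of weight $H_j+(2^{q+1}-2+j)R$; and for $0\le i<q$ the arcs
\[
u_i\to v_i\to u_{i+1},\qquad u_i\xrightarrow{\,-2^{i+1}R\,}\neg v_i\to u_{i+1}.
\]
\item Its exits: $u_q\to h_j$ and $u_q\to t_{1-j}$, both of weight $-H_j$.
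\item The arcs of an inactive side: $t_j\to\neg s$; the arc $\neg s\to h_j$ of weight $Z_j$; and the arc $\neg s\to h_{1-j}$ of weight $1$.
\item Entries to opening literals $\ell$: the arc $t_j\to\ell$ for wire and register literals; also $u_q\to\ell$ for wire literals; and $\neg s\to\ell$ for buffer literals.
\item Exits from closing literals $\ell$: the arc $\ell\to h_{1-j}$.
\item For a load or inner rule of rank $\rho$: an arc of weight $\rho$ from its opening literal to its closing literal. For the three-literal rule use instead $a\to y_w\xrightarrow{\rho}\neg w^*$.
\item For a fetch rule of rank $\rho$: an arc of weight $\rho-H_{1-j}$ from its buffer literal to its wire literal, which belongs to the other side.
\end{enumerate}

The number of arcs is linear in the size of the circuit, counting inputs and outputs. After opposite literals are identified, the following is a topological order. First come $t_0,s,u_0,v_0,\ldots,u_q,h_0$ of side $0$, and its wire variables and buffers. Next come the starred variables of side $1$, all helpers, and the starred variables of side $0$. Last come the wire variables and buffers of side $1$, and its $h_1,u_q,\ldots,v_0,u_0,s,t_1$.

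Call a side {\em faulty} if it is active and one of its inner rules is violated. Let $r_j$ be the largest rank of a violated rule of side $j$, or $1$ if there is none. Define $r_j'$ in the same way, but ignoring the fetch rules.

\begin{lemma}\label{lem:value}
If side $0$ is faulty, then $f\ge 3B$. If only side $1$ is faulty, then $B\le f<3B$. If neither is faulty, then $f<B$, and
\[
f=\begin{cases}
\max(V_0,V_1)&\mbox{if both sides are active,}\\
V_j+r_{1-j}&\mbox{if only side $j$ is active,}\\
Z_1+r_0'&\mbox{if neither side is active.}
\end{cases}
\]
\end{lemma}

\begin{proof}
The {\em territory} of side $j$ consists of its ordinary vertices, its selector literals and its opening literals. No arc enters territory $0$, and no arc leaves territory $1$. So a path from $t_0$ to $t_1$ consists of a part in territory $0$, one {\em crossing}, and a part in territory $1$.

For a vertex in territory $j$, consider the heaviest true path joining it to $t_j$. The register path has weight $H_j+V_j$. Its arcs after $u_0$ have weight at most zero, so entering it midway from $t_j$ never gives a positive weight. The heaviest weights are therefore as follows, for true literals.
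\begin{center}
\begin{tabular}{l@{\qquad}c@{\qquad}c}
vertex & side $j$ active & side $j$ inactive\\ \hline
$u_q$ & $H_j+V_j$ & at most $0$\\
$h_j$ & $V_j$ & $Z_j$\\
wire literal & $H_j+V_j$ & $0$\\
register literal & in $[H_j,H_j+B)$ & $0$\\
buffer literal & no path & $0$
\end{tabular}
\end{center}
In particular the entry for $h_j$ is $X_j$.

A closing literal has only rule arcs on one end and its exit on the other. The literal $y_w$ has only the two arcs of its rule. Hence a crossing uses the arcs of one side $j$ and is of one of four kinds. We list each kind with the weight of the heaviest true path through it.
\begin{itemize}
\item The arc between $u_q$ and $t_{1-j}$. This gives $V_j$ if side $j$ is active, and a negative weight otherwise.
\item The arc between $\neg s$ and $h_{1-j}$. It is available only if side $j$ is inactive, and gives $X_{1-j}+1$.
\item The arc of a fetch rule of rank $\rho$. It is available only if the rule is violated and side $j$ is inactive. It gives $V_{1-j}+\rho$ if the other side is active, and a negative weight otherwise.
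\item The arcs of a load or inner rule of rank $\rho$, with the exit of its closing literal. They are available only if the rule is violated. If side $j$ is inactive, they give $X_{1-j}+\rho$. If it is active, a load rule gives no path, and an inner rule gives a weight in $[H_j,H_j+2B)$.
\end{itemize}
The first two kinds show that a true path of nonnegative weight always exists. All the listed weights are below $B$, except those of inner rules of active sides. This gives the three inequalities, and the formula follows by taking the maximum. When neither side is active, side $1$ contributes at most $Z_0+R-1<Z_1$, so only side $0$ matters. \qed
\end{proof}

\begin{lemma}\label{lem:opt}
In a flip-optimal assignment, only side $0$ is active, its content $z$ satisfies $N(z)=z$, and $f=2c(z)R+1$.
\end{lemma}

\begin{proof}
We use Lemma~\ref{lem:value} throughout. If side $0$ is faulty, deactivating it brings $f$ below $3B$. If only side $1$ is faulty, deactivating it brings $f$ below $B$. So neither side is faulty.

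Suppose that neither side is active. If $r_0'>1$, apply Lemma~\ref{lem:repair} to the rule of that rank; this decreases $r_0'$ and hence $f$. If $r_0'=1$, activate side $0$. It is not faulty, and $f$ becomes at most $V_0+R-1<Z_1$.

Suppose that both sides are active. Deactivating the one with the larger $V_j$ makes $f$ at most $\min(V_0,V_1)+R-1<\max(V_0,V_1)$.

So exactly one side $j$ is active. Let $z$ be its content, and put $i=1-j$. If $r_i>1$, apply Lemma~\ref{lem:repair} to the rule of that rank. This decreases $r_i$, and changes neither $V_j$ nor the inner rules of side $j$, so it decreases $f$. Hence $r_i=1$ and $f=V_j+1$. All rules of side $i$ hold, so its content is $N(z)$ and its register holds $c(N(z))$.

Activating side $i$ would change $f$ to $\max(V_0,V_1)$. As this is no improvement, $V_i>V_j$, that is,
\[
2c(N(z))+i>2c(z)+j .
\]
This is impossible if $c(N(z))<c(z)$. So $N(z)=z$, and then $j=0$. \qed
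\end{proof}

Now apply Proposition~\ref{prop:embed} to the network, and take a local optimum of the resulting instance for a neighborhood that covers swaps. It has no improving swap. By part (b) it is a proper schedule $S(x)$, and by part (a) the assignment $x$ is flip-optimal. By Lemma~\ref{lem:opt}, the content of side $0$ is a fixed point of $N$. This proves Theorem~\ref{thm:pls}. \qed

\section{Long and Unpredictable Descents}

PLS-hardness does not by itself bound the length of a descent. We now show that descents in our instances have no way around the computation of the circuit.

\begin{theorem}\label{thm:long}
Fix $k\ge1$ and a neighborhood of width $k$ that covers swaps.
\begin{itemize}
\item[(a)] There are thin instances with arbitrarily large numbers $m$ of operations, and starting schedules, from which every complete descent has $2^{\Omega(\sqrt m)}$ steps. For $k=1$ the bound is $2^{\Omega(m)}$.
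\item[(b)] Given a thin instance, a starting schedule and a number $C$, it is PSPACE-hard to decide whether a complete descent ends with makespan at most $C$. This holds even when all complete descents end with the same makespan.
\end{itemize}
\end{theorem}

For any fixed pivoting rule that works in polynomial space, the problem in (b) can be solved by running the descent, so it is PSPACE-complete. The bound for $k=1$ is optimal up to the constant in the exponent, since a thin instance has at most $2^{m/2}$ schedules.

A move on $k$ machines can flip variables that have nothing to do with the critical path. We protect the contents against this by repetition. Take a descent circuit on $\nu$ bits with costs below $2^{q-1}$, and put
\[
L=4\nu(k+1),\qquad d=k(L+1)+1 .
\]
Its {\em padded version} acts on $d$ consecutive blocks of $\nu$ bits. A {\em codeword} is a string whose blocks are all equal. On codewords the padded circuit has the original cost, and writes the original successor into every block. Any other string has cost $2^{q-1}$ and the all-zero successor. This is again a descent circuit, and padding adds $O(d\nu)$ gates. Distinct codewords differ in at least $d$ places. The $L$ rules of highest rank on each side are the fetch and load rules of the first $k+1$ blocks.

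Let $(N,c)$ be the padded circuit if $k\ge2$, and the original circuit if $k=1$. In the latter case, call every string a codeword. Fix a codeword $z^0$. In the {\em starting assignment}, both sides have content $z^0$ and satisfy their inner rules, and only side $0$ is active. The buffers are arbitrary.

Consider any sequence of steps from this assignment, each of which flips at most $k$ variables and decreases $f$. Initially $f<(2c(z^0)+1)R$. By Lemma~\ref{lem:value}, the following hold throughout. No side is faulty, some side is active, and $f\ge V_j$ for every active side $j$. Consequently the content of an active side is a codeword. A side that is active before and after a step keeps its content, and hence its $V_j$. For $k\ge2$ this is because $d>k$, and for $k=1$ because flipping an input wire alone would make the side faulty.

Call the active side with the smaller $V_j$ the {\em leader}.

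\begin{lemma}\label{lem:orbit}
In each step, the content $z$ of the leader either stays the same or is replaced by $N(z)$.
\end{lemma}

\begin{proof}
Let the step go from $x$ to $x'$. We start with two observations.

First, suppose that no side becomes active. The leader can then change only if both sides are active in $x$ and the leader is deactivated. But then $f(x')>\max(V_0,V_1)=f(x)$, which is impossible. So the leader and its content stay the same.

Second, suppose that side $i$ becomes active. Then only $j=1-i$ is active in $x$, and $V_i(x')\le f(x')<f(x)<V_j(x)+R$. Since $V_i(x')$ and $V_j(x)$ are distinct multiples of $R$,
\begin{equation}\label{eq:lead}
V_i(x')<V_j(x).
\end{equation}
So $i$ is the new leader. It remains to show that its content is $N(z)$, where $z$ is the content of side $j$ in $x$.

Let $x_1,\ldots,x_p=x$ be the maximal run of consecutive assignments ending at $x$ in which only side $j$ is active. Along this run $V_j$ is constant, so $r_i$ strictly decreases. Let $z^{\rm old}$ be the content of side $i$ just before the run, when it was active. If the run begins with the starting assignment, let $z^{\rm old}=z^0$. We claim that
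\[
(2c(z^{\rm old})+i)R>V_j(x).
\]
In the starting case this holds because $i=1$. If both sides were active just before the run, then $i$ was not the leader, by the first observation. If only $i$ was active, apply (\ref{eq:lead}) to the step that activated $j$. This proves the claim. By (\ref{eq:lead}), {\em the content of side $i$ in $x'$ is not $z^{\rm old}$.}

Let $k\ge2$. If $p\le L$, at most $k(L+1)<d$ variables were flipped between the time when side $i$ held $z^{\rm old}$ and the assignment $x'$. Its content in $x'$ is a codeword, so it would be $z^{\rm old}$. Hence $p>L$, and $r_i\le R-1-L$ in $x$. So the $L$ rules of highest rank on side $i$ hold in $x$. They say that the starred inputs of the first $k+1$ blocks are the negations of the corresponding bits of $N(z)$. The step leaves the starred inputs of one of these blocks untouched. In $x'$, side $i$ is not faulty and holds a codeword, which must therefore be $N(z)$.

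Let $k=1$. The steps into and out of the run flip only a selector. Suppose that a fetch or load rule of side $i$ is violated in $x$. Then the violated rule of rank $r_i$ is a fetch or load rule throughout the run. Each step within the run must satisfy that rule. It cannot flip a wire of side $j$, which would become faulty, so it flips a buffer or a starred input. Then the content of side $i$ in $x'$ would be $z^{\rm old}$. Hence all fetch and load rules of side $i$ hold in $x$. As the side is not faulty in $x'$, its content is $N(z)$. \qed
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:long}.}
Apply Proposition~\ref{prop:embed}, and start from the proper schedule of the starting assignment. A descent visits only proper schedules, so it is a sequence of steps of the kind just considered. If it is complete, its last assignment is flip-optimal. By Lemmas~\ref{lem:opt} and~\ref{lem:orbit}, the content of the leader runs through the entire orbit $z^0,N(z^0),\ldots$ up to its fixed point $z^\infty$, and the final makespan is $K+2c(z^\infty)R+1$.

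For (a), use the $\nu$-bit counter with $c(z)=z$ and $N(z)=\max(z-1,0)$, started at $2^\nu-1$. It has $O(\nu)$ gates, and every complete descent has at least $2^\nu-1$ steps. The instance has $O(\nu)$ operations if $k=1$, and $O(\nu^2)$ after padding.

For (b), take a deterministic machine that uses polynomial space, together with an input. Encode its configurations by $p$ bits, and let halting configurations be their own successors. The circuit acts on pairs $(\theta,y)$ of a counter and a configuration, and the cost is $\theta$. If $\theta\ge2$, it decreases $\theta$ by one and advances $y$ by one step. If $\theta=1$ and $y$ is accepting, it sets $\theta$ to $0$. All other pairs are fixed. Start from $\theta=2^p+1$ and the initial configuration. The orbit ends with cost $0$ if the machine accepts, and with cost $1$ otherwise. So $C=K+1$ separates the two cases. \qed

\section{Discussion}

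For the classical job shop neighborhoods, reaching a local optimum is as hard as any local search problem, and no pivoting rule avoids exponentially long descents. Enlarging the neighborhood does not remove the first obstacle, and resequencing a fixed number of machines does not remove the second. Theorem~\ref{thm:pls} also covers methods that break ties in the makespan by a secondary objective, since their local optima have no improving swap either.

Our processing times are exponentially large. This is unavoidable, because every improving move gains at least one unit of time. We also use many machines, and each job skips most of them. It is less clear that this is necessary.

\begin{question}
Is finding a swap-optimal schedule PLS-complete when the number of machines is fixed, or when every job visits every machine exactly once?
\end{question}

Our proof does not extend directly. With long sequences on a machine, a swap inside a block leaves the block intact, and this creates local optima that Proposition~\ref{prop:embed}(b) would have to exclude. The same issue arises for the permutation flow shop under insertion moves.

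Finally, tabu search and simulated annealing also accept moves that do not improve. Theorem~\ref{thm:pls} applies to them as to any algorithm that returns a local optimum, but Theorem~\ref{thm:long} does not. An unconditional lower bound on the time they need to reach their first local optimum would require controlling those moves as well.

\end{document}
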